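\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PR}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\dual}{\mathrm{D}}
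\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\fpmod}{\operatorname{mod}}
\newcommand{\defect}{\operatorname{def}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ct}{\operatorname{ct}_d}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\rp}[1]{{#1}^{\perp}}
\newcommand{\lp}[1]{{}^{\perp}{#1}}

\begin{document}

\title[Reduction without finiteness conditions]{Reduction of extriangulated categories without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a subcategory of an extriangulated category $\C$, contained in at least one $d$-cluster-tilting subcategory. We prove that the $d$-cluster-tilting subcategories of the perpendicular category $\rp\X$ are exactly those of $\C$ containing $\X$. This removes the Frobenius, Calabi--Yau and functorial finiteness hypotheses from the corresponding part of the reduction theorem of Faber, Marsh and Pressland, and extends it to all $d\geq2$. More generally, we characterise the extension-closed subcategories for which such a statement holds, and classify those containing a given $d$-cluster-tilting subcategory by the Serre subcategories of an abelian category. We also determine which of them are Frobenius. As an application, in a Krull--Schmidt stably $2$-Calabi--Yau Frobenius category, every extension-closed subcategory which is closed under summands and contains a cluster-tilting object is a reduction at a rigid object.
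\end{abstract}

\maketitle

\section{Introduction}

In an additive categorification of a cluster algebra, seeds are modelled by cluster-tilting subcategories. Freezing some of the cluster variables amounts to considering only those cluster-tilting subcategories which contain a fixed rigid subcategory $\X$. Reduction theorems identify these with all of the cluster-tilting subcategories of a smaller category.

The prototype is due to Iyama and Yoshino \cite[\S4]{IY}. It applies to $d$-cluster-tilting subcategories of a triangulated category with a Serre functor $\mathbb{S}$, when $\X$ is functorially finite, $d$-rigid and stable under $\mathbb{S}\Sigma^{-d}$. Buan, Iyama, Reiten and Scott \cite[\S II.2]{BIRS} studied subcategories of stably $2$-Calabi--Yau exact categories. Chang, Zhou and Zhu \cite[Thm.~3.5]{CZZ} gave a version for $2$-Calabi--Yau extriangulated categories.

Our starting point is the theorem of Faber, Marsh and Pressland \cite[Thm.~1]{FMP}. For a functorially finite rigid subcategory $\X$ of a stably $2$-Calabi--Yau Frobenius extriangulated category $\C$, it makes two assertions:
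\begin{enumerate}[label=(\Roman*)]
\item the perpendicular category $\rp\X$ is again Frobenius and stably $2$-Calabi--Yau;
\item the cluster-tilting subcategories of $\rp\X$ are those of $\C$ containing $\X$.
\end{enumerate}
In their proof of (II), the Calabi--Yau property is needed only to ensure that $\rp\X=\lp\X$ \cite[Prop.~3.20]{FMP}. Huerta \cite{Huerta} has studied reduction at higher rigid subcategories with $\rp\X=\lp\X$, in categories which have enough projectives and injectives but need not be Frobenius; see also \cite{HMSS}.

All versions of (II) known to us assume that $\X$ is functorially finite and that its two perpendicular categories agree. The first condition is a real restriction in infinite rank, where reduction is a standard tool \cite{JP,SvR}, since a subcategory of a cluster-tilting subcategory need not be functorially finite. The second typically fails in the absence of Calabi--Yau duality.

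We show that (II) needs no hypothesis at all, provided that the set it describes is non-empty. Fix $d\geq2$, and write
\[
\rp\X=\{M:\EE^i(\X,M)=0\text{ for }0<i<d\},\quad
\lp\X=\{M:\EE^i(M,\X)=0\text{ for }0<i<d\}.
\]
Throughout, subcategories are full, additive and closed under direct summands.

\begin{introthm}[Corollary~\ref{c:completable}]\label{t:1}
Let $\C$ be an extriangulated category, and let $\X$ be a subcategory contained in some $d$-cluster-tilting subcategory of $\C$. Let $\Z$ be any one of $\rp\X$, $\lp\X$ and $\rp\X\cap\lp\X$. Then the $d$-cluster-tilting subcategories of $\Z$ are exactly the $d$-cluster-tilting subcategories of $\C$ containing $\X$.
\end{introthm}

Neither $\C$ nor $\Z$ is required to have any non-zero projective objects, and the theorem appears to be new even for $2$-Calabi--Yau triangulated categories. Its one remaining hypothesis cannot be deleted (Example~\ref{e:sharp}). However, if $\C$ is Frobenius and $\Z=\rp\X$, then it may be replaced by the condition that $\X$ is $d$-rigid and contravariantly finite (Corollary~\ref{c:contra}). Thus (II) is recovered in full, without covariant finiteness or the equality $\rp\X=\lp\X$.

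Both results come from a necessary and sufficient condition. We call an extension-closed subcategory $\Z\subseteq\C$ \emph{$d$-reducing} if its extension groups agree with those of $\C$ in degrees less than $d$, and each object of $\C$ has a resolution and a coresolution of length at most $d-1$ by objects of $\Z$.

\begin{introthm}[Theorem~\ref{t:reduction}]\label{t:2}
If $\Z$ is $d$-reducing, then its $d$-cluster-tilting subcategories are exactly those of $\C$ contained in $\Z$. Conversely, an extension-closed subcategory which has a single $d$-cluster-tilting subcategory in common with $\C$ is $d$-reducing.
\end{introthm}

Theorem~\ref{t:perp} decides, for an arbitrary subcategory $\X$, whether $\rp\X$ is $d$-reducing. Not every $d$-reducing subcategory is a perpendicular category (Example~\ref{e:serre}), but those containing a given $d$-cluster-tilting subcategory $\T$ can be listed. For this we use an abelian category $\defect\T$ of $\T$-modules. When $\C$ has enough projectives, it is the category of finitely presented modules over the stable category of $\T$.

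\begin{introthm}[Theorem~\ref{t:serre}]\label{t:3}
The $d$-reducing subcategories containing $\T$ are in bijection with the Serre subcategories of $\defect\T$. For $d=2$, they are all of the extension-closed subcategories containing $\T$.
\end{introthm}

This yields a converse to the theorem of Faber, Marsh and Pressland. If $\C$ is a Krull--Schmidt stably $2$-Calabi--Yau Frobenius category, then their reductions are the only extension-closed subcategories containing a cluster-tilting object (Corollary~\ref{c:finite}).

Finally we turn to (I). The Calabi--Yau duality on extension groups passes to every $d$-reducing subcategory (Proposition~\ref{p:cy}). The Frobenius property, by contrast, does require functorial finiteness.

\begin{introthm}[Theorems~\ref{t:frob} and~\ref{t:necessary}]\label{t:4}
A $d$-reducing subcategory is Frobenius if and only if it equals both $\rp\X$ and $\lp\X$ for some strongly functorially finite $d$-rigid subcategory $\X$.

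Suppose that $\C$ is Krull--Schmidt, Frobenius and stably $d$-Calabi--Yau. If $\X$ contains the projectives and lies in a $d$-cluster-tilting subcategory, then $\rp\X$ is Frobenius if and only if $\X$ is functorially finite.
\end{introthm}

The proof of (II) in \cite{FMP} obtains approximations in $\C$ by first approximating by $\rp\X$, which is functorially finite there. This is not available to us. We use instead the approximation construction of Auslander and Buchweitz \cite{AB}, together with effaceability in the sense of Grothendieck \cite{Tohoku}, which substitutes for projective resolutions in $\Z$.

\section{Background and definitions}

Let $\C=(\C,\EE,\mathfrak{s})$ be an essentially small extriangulated category \cite{NP}, and let $d\geq2$. We do not assume that $\C$ is weakly idempotent complete. By a subcategory we mean a full subcategory closed under isomorphisms, finite direct sums and direct summands. We write $\Mod\Y$ for the category of additive contravariant functors from $\Y$ to abelian groups. A \emph{Serre subcategory} of an abelian category is one closed under subobjects, quotients and extensions.

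Conflations are written $A\infl B\defl C$. We use the following facts and their duals.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Given conflations $K\infl A\defl B$ and $L\infl B\defl C$, the composite $A\to C$ is the deflation of a conflation $N\infl A\defl C$, and there is a conflation $K\infl N\defl L$. This is axiom (ET4)$^{\mathrm{op}}$ of \cite{NP}.
\item\label{E2} Given conflations $K_j\infl B_j\defl M$ with classes $\delta_j$ and deflations $p_j$, for $j=1,2$, there is an object $N$ with conflations $K_1\infl N\defl B_2$ and $K_2\infl N\defl B_1$ realising $p_2^*\delta_1$ and $p_1^*\delta_2$ \cite[Prop.~3.15]{NP}. In particular, $N\cong K_1\oplus B_2$ if $p_2^*\delta_1=0$.
\item\label{E3} If $p\colon B\to M$ is a deflation and $f\colon A\to M$ is any morphism, then $(f\ \,p)\colon A\oplus B\to M$ is a deflation \cite[Prop.~1.20]{LN}.
\end{enumerate}

We use the higher extension groups of Gorsky, Nakaoka and Palu \cite[\S3]{GNP}. Here $\EE^0=\Hom$, $\EE^1=\EE$, and $\EE^i$ is the $i$-fold tensor power of the bimodule $\EE$ over $\C$. Thus there is an associative product, which we write as a composition. For $i\geq1$, every element of $\EE^i(A,B)$ has the form $\lambda\delta$ with $\delta\in\EE(A,K)$ and $\lambda\in\EE^{i-1}(K,B)$ for some $K$, and dually. A conflation with class $\delta$ induces long exact sequences in both variables, whose connecting maps are multiplication by $\delta$ \cite[Thm.~3.5]{GNP}. If $\C$ has enough projectives and injectives, these groups agree with those defined by syzygies \cite[Cor.~3.21]{GNP}.

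An extension-closed subcategory $\Z\subseteq\C$ is itself extriangulated \cite[Rem.~2.18]{NP}. Its conflations, which we call \emph{$\Z$-conflations}, are the conflations of $\C$ with all three terms in $\Z$. We speak similarly of $\Z$-inflations and $\Z$-deflations. The category $\Z$ has its own extension groups $\EE^i_\Z$, and there are natural maps
\[
\varphi^i\colon\EE^i_\Z(A,B)\longrightarrow\EE^i(A,B)\qquad(A,B\in\Z),
\]
compatible with products, with $\varphi^1$ the identity.

The symbols $\rp\X$ and $\lp\X$ always refer to perpendicular categories in $\C$, as defined in the introduction. They are extension-closed. We call $\X$ \emph{$d$-rigid} if $\X\subseteq\rp\X$. A subcategory $\U$ is \emph{generating} if every object of $\C$ admits a deflation from an object of $\U$. It is \emph{strongly contravariantly finite} if this deflation can be chosen to be a right $\U$-approximation. \emph{Cogenerating} and \emph{strongly covariantly finite} subcategories are defined dually, and \emph{strongly functorially finite} means strongly finite on both sides.

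\begin{definition}\label{d:ct}
A subcategory $\T\subseteq\C$ is \emph{$d$-cluster-tilting} if it is strongly functorially finite and $\rp\T=\T=\lp\T$. We write $\ct(\C)$ for the set of such subcategories. For $\Z$ extension-closed, $\ct(\Z)$ is defined intrinsically, using $\Z$-conflations and the groups $\EE^i_\Z$.
\end{definition}

If $\C$ has enough projectives and injectives, then by \ref{E3} the word `strongly' can be omitted, giving the definition used in \cite{FMP} for $d=2$. We show in Proposition~\ref{p:weak} that it can also be omitted for $\rp\X$ in the ambient categories of \cite{FMP}, even when $\rp\X$ does not have enough projectives.

For a subcategory $\U$, put $\U^\wedge_{-1}=\U^\vee_{-1}=0$. Let $\U^\wedge_n$ consist of the objects $M$ admitting a conflation $K\infl U\defl M$ with $U\in\U$ and $K\in\U^\wedge_{n-1}$. Dually, $\U^\vee_n$ consists of those admitting a conflation $M\infl U\defl L$ with $U\in\U$ and $L\in\U^\vee_{n-1}$. These classes increase with $n$, and $\U^\wedge_0=\U^\vee_0=\U$. The next two lemmas are standard dimension-shifting arguments.

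\begin{lemma}\label{l:shift}
Let $\U,\Y\subseteq\C$ be subcategories, and $\Ser\subseteq\Mod\Y$ a Serre subcategory containing $\EE^i(-,U)|_\Y$ for all $U\in\U$ and $0<i<d$. Then $\EE^i(-,N)|_\Y\in\Ser$ in each of the following cases:
\begin{enumerate}
\item $N\in\U^\wedge_n$ and $0<i<d-n$;
\item $N\in\U^\vee_n$ and $n<i<d$.
\end{enumerate}
In particular, if $\U\subseteq\rp\Y$ and $K\in\U^\wedge_{d-2}$, then $\EE(\Y,K)=0$.
\end{lemma}
\begin{proof}
Use induction on $n\geq0$. For (a), a conflation $K\infl U\defl N$ gives an exact sequence $\EE^i(-,U)\to\EE^i(-,N)\to\EE^{i+1}(-,K)$. For (b), a conflation $N\infl U\defl L$ gives an exact sequence $\EE^{i-1}(-,L)\to\EE^i(-,N)\to\EE^i(-,U)$. The last statement is (a) with $\Ser=0$.
\end{proof}

\begin{lemma}\label{l:syzygy}
Let $\X\subseteq\C$ be a subcategory.
\begin{enumerate}
\item Let $K\infl U\defl M$ be a conflation with $U\in\rp\X$. Then $\EE(\X,K)=0$ if and only if every morphism from an object of $\X$ to $M$ factors through $U\defl M$. If this holds and $M\in\rp\X$, then $K\in\rp\X$.
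\item Let $K_j\infl U_j\defl K_{j-1}$, for $1\leq j\leq d-1$, be conflations with $U_j\in\rp\X$ and $\EE(\X,K_j)=0$. Then $K_{d-1}\in\rp\X$.
\end{enumerate}
Consequently, $\C=\T^\wedge_{d-1}=\T^\vee_{d-1}$ for any $\T\in\ct(\C)$.
\end{lemma}
\begin{proof}
Part (a) follows from the exact sequences
\[
\EE^{i-1}(X,U)\to\EE^{i-1}(X,M)\to\EE^i(X,K)\to\EE^i(X,U)=0
\]
for $X\in\X$ and $0<i<d$. The same sequences show by induction on $j$ that $\EE^i(\X,K_j)=0$ for $1\leq i\leq j$, proving (b). For the last statement, apply (b) with $\X=\T$ to successive right $\T$-approximations which are deflations, and dualise.
\end{proof}

\section{Reducing subcategories}

In this section, $\Z\subseteq\C$ is an extension-closed subcategory.

\begin{definition}\label{d:reducing}
We call $\Z$ \emph{$d$-reducing} if
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} the maps $\varphi^i$ are bijective for $0<i<d$, and
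\item\label{R2} $\C=\Z^\wedge_{d-1}=\Z^\vee_{d-1}$.
\end{enumerate}
\end{definition}

Both conditions are self-dual. Condition \ref{R1} is automatic when $d=2$, and \ref{R2} holds whenever $\Z$ contains a member of $\ct(\C)$, by Lemma~\ref{l:syzygy}.

Let $F\in\Mod\Z$ and $x\in F(A)$. A morphism $p\colon A'\to A$ \emph{kills} $x$ if $F(p)x=0$. We call $F$ \emph{effaceable} if each of its elements is killed by some $\Z$-deflation. Since $\Z$-deflations are closed under composition, the effaceable functors form a Serre subcategory of $\Mod\Z$. The next lemma is a truncated form of the classical criterion for a $\delta$-functor to be universal \cite{Tohoku}.

\begin{lemma}\label{l:efface}
Condition \ref{R1} holds if and only if $\EE^i(-,B)|_\Z$ is effaceable for all $B\in\Z$ and $0<i<d$.
\end{lemma}
\begin{proof}
An element of $\EE^i_\Z(A,B)$ has the form $\lambda\delta$, where $\delta$ is the class of a $\Z$-conflation $K\infl A'\defl A$. It is killed by the deflation $A'\defl A$, so \ref{R1} implies effaceability.

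Conversely, assume effaceability. Let $1<i<d$, and suppose that $\varphi^{i-1}$ is bijective. Any $\xi\in\EE^i(A,B)$ is killed by the deflation of a $\Z$-conflation $K\infl A'\defl A$, with class $\delta$ say. By exactness, $\xi=\lambda\delta$ with $\lambda\in\EE^{i-1}(K,B)$. Since $\lambda$ is in the image of $\varphi^{i-1}$, the element $\xi$ is in the image of $\varphi^i$.

Now let $\lambda\delta\in\EE^i_\Z(A,B)$ be in the kernel of $\varphi^i$, where $\delta$ is the class of a $\Z$-conflation with inflation $f\colon K\infl A'$. By exactness, $\varphi^{i-1}(\lambda)=f^*\mu$ for some $\mu\in\EE^{i-1}(A',B)$. Bijectivity of $\varphi^{i-1}$ gives $\lambda=f^*\mu'$ with $\mu'\in\EE^{i-1}_\Z(A',B)$. Hence $\lambda\delta=\mu'(f_*\delta)=0$.
\end{proof}

\begin{lemma}\label{l:fromT}
Let $\T\subseteq\Z$ be $d$-rigid in $\C$. Suppose that every object of $\Z$ admits a $\Z$-deflation from an object of $\T$ and a $\Z$-inflation to an object of $\T$. Then $\Z$ satisfies \ref{R1}.
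\end{lemma}
\begin{proof}
Let $A,B\in\Z$ and $0<i<d$. We show by induction on $i$ that every $\xi\in\EE^i(A,B)$ is killed by a $\Z$-deflation. For $i=1$, take a conflation realising $\xi$.

Let $i>1$. After pulling back along a $\Z$-deflation, we may assume that $A\in\T$. Choose a $\Z$-conflation $B\infl T\defl B'$ with $T\in\T$, and let $\delta$ be its class. As $\EE^i(A,T)=0$, we have $\xi=\delta\lambda$ for some $\lambda\in\EE^{i-1}(A,B')$. By induction some $\Z$-deflation kills $\lambda$, and it then kills $\xi$. Now apply Lemma~\ref{l:efface}.
\end{proof}

Effaceability also allows us to recognise the objects of $\Z$.

\begin{lemma}\label{l:recognise}
Suppose that $\Z$ satisfies \ref{R1}.
\begin{enumerate}
\item Let $K\infl Z\defl M$ be a conflation with $Z,M\in\Z$. If $\EE(-,K)|_\Z$ is effaceable, then $K\in\Z$. This applies in particular if $K\in\Z^\wedge_{d-2}$.
\item An object $M\in\Z^\vee_{d-1}$ lies in $\Z$ if and only if $\EE^i(-,M)|_\Z$ is effaceable for $0<i<d$.
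\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose a $\Z$-conflation $A'\infl A\defl M$ whose deflation kills the class of the given conflation. By \ref{E2} there is a conflation $A'\infl K\oplus A\defl Z$. Hence $K\oplus A\in\Z$, and so $K\in\Z$. If $K\in\Z^\wedge_{d-2}$, then $\EE(-,K)|_\Z$ is effaceable by Lemmas~\ref{l:efface} and~\ref{l:shift}(a).

(b) Necessity is Lemma~\ref{l:efface}. For sufficiency, let $M\in\Z^\vee_n$ with $n\leq d-1$. We use induction on $n$, the case $n=0$ being trivial. Choose a conflation $M\infl Z\defl L$ with $Z\in\Z$ and $L\in\Z^\vee_{n-1}$. The exact sequence
\[
\EE^i(-,Z)\to\EE^i(-,L)\to\EE^{i+1}(-,M)
\]
shows that $\EE^i(-,L)|_\Z$ is effaceable for $0<i<d-1$. It is also effaceable for $i=d-1$, by Lemma~\ref{l:shift}(b), because $n-1<d-1$. So $L\in\Z$ by induction, and $M\in\Z$ by (a).
\end{proof}

The following lemma will be needed for one-sided perpendicular categories, where only half of \ref{R2} is directly visible.

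\begin{lemma}\label{l:half}
If $\Z$ is cogenerating, satisfies \ref{R1}, and $\C=\Z^\wedge_{d-1}$, then $\Z$ is $d$-reducing.
\end{lemma}
\begin{proof}
We first claim that if $K\infl N\defl A$ is a conflation with $A\in\Z$ and $K\in\Z^\wedge_m$, where $0\leq m\leq d-2$, then $N\in\Z^\wedge_m$. For $m=0$ this is extension-closure, so let $m>0$. By Lemmas~\ref{l:efface} and~\ref{l:shift}(a), the class of the conflation is killed by the deflation of a $\Z$-conflation $A''\infl A'\defl A$. So \ref{E2} gives a conflation $A''\infl K\oplus A'\defl N$. Choose $L\infl Z\defl K$ with $Z\in\Z$ and $L\in\Z^\wedge_{m-1}$. Applying \ref{E1} to $Z\oplus A'\defl K\oplus A'\defl N$ gives conflations
\[
L'\infl Z\oplus A'\defl N,\qquad L\infl L'\defl A''.
\]
By induction $L'\in\Z^\wedge_{m-1}$, which proves the claim.

Next we show, by induction on $0\leq n\leq d-1$, that every $M\in\C$ admits a conflation
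\[
M\infl N\defl W,\qquad N\in\Z^\wedge_{d-1-n},\quad W\in\Z^\vee_{n-1}.
\]
For $n=0$ take $N=M$. Suppose the statement holds for some $n<d-1$. Given $M$, choose conflations
\[
M\infl Z\defl M',\qquad M'\infl N\defl W,\qquad K\infl Z'\defl N,
\]
where $Z,Z'\in\Z$, the second is provided by the induction hypothesis, and $K\in\Z^\wedge_{d-2-n}$. By \ref{E1} there are conflations $W'\infl Z'\defl W$ and $K\infl W'\defl M'$. In particular, $W'\in\Z^\vee_n$. Applying \ref{E2} to the two deflations onto $M'$ gives conflations
\[
M\infl N'\defl W',\qquad K\infl N'\defl Z.
\]
By the claim, $N'\in\Z^\wedge_{d-2-n}$, completing the induction. The case $n=d-1$ says that $\C=\Z^\vee_{d-1}$.
\end{proof}

The last ingredient is the construction of Auslander and Buchweitz \cite[Thm.~1.1]{AB}. We include the proof to make clear that it requires no vanishing of extensions between $\Z$ and $\T$.

\begin{lemma}\label{l:AB}
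Let $\T\subseteq\Z$ be a subcategory such that every object of $\Z$ admits a $\Z$-inflation to an object of $\T$. Then every $M\in\Z^\wedge_n$ admits conflations
\[
K\infl Z\defl M,\qquad M\infl K'\defl Z',
\]
with $Z,Z'\in\Z$, $K\in\T^\wedge_{n-1}$ and $K'\in\T^\wedge_n$.
\end{lemma}
\begin{proof}
The first conflation yields the second. Indeed, choose a $\Z$-conflation $Z\infl T\defl Z'$ with $T\in\T$. The dual of \ref{E1} then gives conflations $K\infl T\defl K'$ and $M\infl K'\defl Z'$.

For $n=0$, the first conflation is $0\infl M\defl M$. For $n>0$, choose $L\infl Z_0\defl M$ with $Z_0\in\Z$ and $L\in\Z^\wedge_{n-1}$. By induction there is a conflation $L\infl K\defl Z_1$ with $K\in\T^\wedge_{n-1}$ and $Z_1\in\Z$. The dual of \ref{E2} gives conflations $K\infl Z\defl M$ and $Z_0\infl Z\defl Z_1$, and the latter shows that $Z\in\Z$.
\end{proof}

We can now prove the general reduction theorem.

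\begin{theorem}\label{t:reduction}
Let $\Z\subseteq\C$ be extension-closed.
\begin{enumerate}
\item If $\Z$ is $d$-reducing, then $\ct(\Z)=\{\T\in\ct(\C):\T\subseteq\Z\}$.
\item If $\ct(\Z)\cap\ct(\C)\neq\varnothing$, then $\Z$ is $d$-reducing.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \ref{R1}, the perpendicular categories of a subcategory $\T\subseteq\Z$, formed intrinsically in $\Z$, are $\rp\T\cap\Z$ and $\lp\T\cap\Z$.

Let $\T\in\ct(\Z)$. Then $\T$ is $d$-rigid in $\C$. For any $M\in\C$, condition \ref{R2} and Lemma~\ref{l:AB} provide a conflation
\begin{equation}\label{eq:AB}
K\infl Z\defl M,\qquad Z\in\Z,\quad K\in\T^\wedge_{d-2}.
\end{equation}
By Lemma~\ref{l:shift}, $\EE(\T,K)=0$. Choose a $\Z$-conflation $K_0\infl T\defl Z$ whose deflation is a right $\T$-approximation, so that $\EE(\T,K_0)=0$ by Lemma~\ref{l:syzygy}(a). By \ref{E1}, the composite $T\to M$ is a deflation whose cocone $N$ fits into a conflation $K_0\infl N\defl K$. Thus $\EE(\T,N)=0$, and $T\defl M$ is a right $\T$-approximation. This shows that $\T$ is strongly contravariantly finite in $\C$.

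Now suppose that $M\in\lp\T$. Lemma~\ref{l:shift}, with $\Y=\add M$ and $\U=\T$, gives $\EE(M,K)=0$. So \eqref{eq:AB} splits, and $M\in\lp\T\cap\Z=\T$. Hence $\lp\T=\T$. By duality, $\T$ is strongly covariantly finite and $\rp\T=\T$, so $\T\in\ct(\C)$.

Conversely, let $\T\in\ct(\C)$ be contained in $\Z$. Both of its perpendicular categories in $\Z$ equal $\T$. By Lemma~\ref{l:syzygy}, each $M\in\Z$ admits a conflation $K\infl T\defl M$ with $T\in\T$ and $K\in\T^\wedge_{d-2}$. This is a $\Z$-conflation by Lemma~\ref{l:recognise}(a). Its deflation is a right $\T$-approximation, since $\EE(\T,K)=0$. Together with the dual statement, this gives $\T\in\ct(\Z)$.

(b) A subcategory $\T\in\ct(\Z)\cap\ct(\C)$ satisfies the hypotheses of Lemma~\ref{l:fromT}, which gives \ref{R1}. Condition \ref{R2} follows from Lemma~\ref{l:syzygy}.
\end{proof}

\begin{corollary}\label{c:intersect}
Let $\T\in\ct(\C)$. Any intersection of $d$-reducing subcategories containing $\T$ is $d$-reducing. If $d=2$, every extension-closed subcategory containing $\T$ is $2$-reducing.
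\end{corollary}
\begin{proof}
Let $M$ lie in the intersection, and choose $K\infl T\defl M$ with $T\in\T$ and $K\in\T^\wedge_{d-2}$. By Lemma~\ref{l:recognise}(a), $K$ lies in each of the subcategories being intersected. This and its dual allow us to apply Lemma~\ref{l:fromT} to the intersection, giving \ref{R1}. Condition \ref{R2} and the last statement follow from the remarks after Definition~\ref{d:reducing}.
\end{proof}

\section{Reduction at a subcategory}

We now specialise to perpendicular categories. For $\T\in\ct(\C)$, the equalities $\lp\T=\T=\rp\T$ give
\begin{equation}\label{eq:contain}
\T\subseteq\rp\X\iff\X\subseteq\T\iff\T\subseteq\lp\X.
\end{equation}
In the following criterion, $\X$ is not even assumed to be $d$-rigid.

\begin{theorem}\label{t:perp}
For any subcategory $\X\subseteq\C$, the category $\rp\X$ is $d$-reducing if and only if
\begin{enumerate}[label=\textup{(P\arabic*)}]
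\item\label{P1} $\rp\X$ is cogenerating, and
\item\label{P2} every $M\in\C$ admits a conflation $K\infl Z\defl M$ with $Z\in\rp\X$ and $\EE(\X,K)=0$.
\end{enumerate}
In this case, $\ct(\rp\X)=\{\T\in\ct(\C):\X\subseteq\T\}$.
\end{theorem}
\begin{proof}
Write $\Z=\rp\X$. Condition \ref{R2} implies \ref{P1}, and it implies \ref{P2} by Lemma~\ref{l:shift}.

Assume \ref{P1} and \ref{P2}. Lemma~\ref{l:syzygy}(b) gives $\C=\Z^\wedge_{d-1}$, so by Lemma~\ref{l:half} it suffices to verify \ref{R1}. By Lemma~\ref{l:efface}, this follows from the next claim.

\emph{Let $A\in\Z$ and $0<i<d$, and let $B\in\C$ satisfy $\EE^j(\X,B)=0$ for $1\leq j\leq i$. Then every $\xi\in\EE^i(A,B)$ is killed by a $\Z$-deflation.}

Suppose first that $i=1$. Realise $\xi$ by $B\infl N\defl A$, and choose $K\infl Z\defl N$ as in \ref{P2}. By \ref{E1} there are conflations $K'\infl Z\defl A$ and $K\infl K'\defl B$. The second shows that $\EE(\X,K')=0$, so $K'\in\Z$ by Lemma~\ref{l:syzygy}(a). Thus $Z\defl A$ is a $\Z$-deflation. It kills $\xi$ because it factors through $N\defl A$.

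Now let $i>1$. Write $\xi=\delta\lambda$, where $\delta$ is the class of a conflation with inflation $B\infl N$. The image of $\xi$ in $\EE^i(A,N)$ is zero. Composing with an inflation $N\infl Z$ provided by \ref{P1}, we get a conflation $B\infl Z\defl B'$, with class $\delta'$ say, such that $\xi$ maps to zero in $\EE^i(A,Z)$. Hence $\xi=\delta'\lambda'$ with $\lambda'\in\EE^{i-1}(A,B')$. For $X\in\X$ and $1\leq j\leq i-1$, the exact sequence
\[
0=\EE^j(X,Z)\to\EE^j(X,B')\to\EE^{j+1}(X,B)=0
\]
shows that the induction hypothesis applies to $\lambda'$. A $\Z$-deflation killing $\lambda'$ also kills $\xi$, and the claim follows.

The final statement is Theorem~\ref{t:reduction}(a) combined with \eqref{eq:contain}.
\end{proof}

\begin{corollary}\label{c:completable}
Suppose that $\X$ is contained in some $d$-cluster-tilting subcategory of $\C$. Then $\rp\X$, $\lp\X$ and $\rp\X\cap\lp\X$ are $d$-reducing, and
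\[
\ct(\rp\X)=\ct(\lp\X)=\ct(\rp\X\cap\lp\X)=\{\T\in\ct(\C):\X\subseteq\T\}.
\]
\end{corollary}
\begin{proof}
Let $\X\subseteq\T\in\ct(\C)$. Then $\T\subseteq\rp\X$, which gives \ref{P1}. Deflations which are right $\T$-approximations give \ref{P2}. So $\rp\X$ is $d$-reducing, and dually so is $\lp\X$. Their intersection is $d$-reducing by Corollary~\ref{c:intersect}. Now apply Theorem~\ref{t:reduction}(a) and \eqref{eq:contain}.
\end{proof}

\begin{remark}
These results settle assertion (II) for every $\X$. The equality $\ct(\rp\X)=\{\T\in\ct(\C):\X\subseteq\T\}$ holds if and only if either $\ct(\rp\X)$ is empty or $\X$ satisfies \ref{P1} and \ref{P2}. Indeed, if the left-hand side is empty then so is the right, by Corollary~\ref{c:completable}. If it is not, then Theorems~\ref{t:reduction}(b) and~\ref{t:perp} apply.
\end{remark}

\begin{corollary}\label{c:contra}
Let $\X$ be $d$-rigid and contravariantly finite, and suppose that $\rp\X$ is generating and cogenerating. Then $\rp\X$ is $d$-reducing, and
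\[
\ct(\rp\X)=\{\T\in\ct(\C):\X\subseteq\T\}.
\]
The condition on $\rp\X$ is automatic if $\C$ is Frobenius, or if $\C$ has enough projectives and injectives and $\rp\X=\lp\X$.
\end{corollary}
\begin{proof}
Given $M$, choose a right $\X$-approximation $X\to M$ and a deflation $Z\defl M$ with $Z\in\rp\X$. By \ref{E3}, the map $X\oplus Z\to M$ is a deflation. Its domain lies in $\rp\X$, so it verifies \ref{P2} by Lemma~\ref{l:syzygy}(a). Hence Theorem~\ref{t:perp} applies. In both of the listed cases, $\rp\X$ contains all projective and all injective objects.
\end{proof}

It remains to compare Definition~\ref{d:ct} with the definition in \cite{FMP}, which asks only for functorial finiteness.

\begin{proposition}\label{p:weak}
Suppose that $\C$ has enough projectives and injectives, and let $\X$ be $d$-rigid with $\Z:=\rp\X=\lp\X$. If $\T$ is functorially finite in $\Z$ and $\rp\T\cap\Z=\T=\lp\T\cap\Z$, then $\T$ is strongly functorially finite in $\Z$.
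\end{proposition}
\begin{proof}
Both $\X$ and the projectives of $\C$ lie in $\lp\T\cap\Z=\T$. So by \ref{E3}, each $M\in\Z$ has a right $\T$-approximation which is a deflation in $\C$. Since $\X\subseteq\T$, its cocone lies in $\Z$ by Lemma~\ref{l:syzygy}(a). The argument for left approximations is dual.
\end{proof}

In particular, for stably $2$-Calabi--Yau Frobenius categories, Theorem~\ref{t:1} holds verbatim with the definition of \cite{FMP}.

\section{Classification by Serre subcategories}

Fix $\T\in\ct(\C)$, and write $G^iM=\EE^i(-,M)|_\T\in\Mod\T$. Let $\defect\T\subseteq\Mod\T$ consist of the modules isomorphic to $\coker\T(-,p)$ for some deflation $p\colon T_1\defl T_0$ of $\C$ with $T_0,T_1\in\T$.

This is a variant of Auslander's category of defects, studied for extriangulated categories by Ogawa \cite{Ogawa}. Enomoto \cite{Enomoto} used Serre subcategories of defects to classify the extriangulated substructures on a fixed additive category, whereas we use them to classify subcategories. For triangulated categories, the relation between $\C$ and $\T$-modules goes back to \cite{BMR,KR,KZ} when $d=2$; see \cite{Mochizuki} for larger $d$.

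\begin{lemma}\label{l:def}\leavevmode
\begin{enumerate}
\item For each $F\in\defect\T$ there is $M\in\C$ with $G^1M\cong F$ and $G^iM=0$ for $1<i<d$.
\item For $M\in\C$ and $0<i<d$, the module $G^iM$ and all of its finitely generated submodules lie in $\defect\T$.
\item The category $\defect\T$ is closed under finite sums, kernels and cokernels in $\Mod\T$. Thus it is abelian, and its inclusion is exact.
\item If $\C$ has enough projectives, forming the subcategory $\PR$, then $\defect\T$ is the category $\fpmod\underline\T$ of finitely presented modules over $\underline\T=\T/(\PR)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $F=\coker\T(-,p)$, take $M$ to be the cocone of $p$, and use the long exact sequence and $d$-rigidity of $\T$.

(b) A conflation $M\infl T\defl M'$ with $T\in\T$ gives $G^iM\cong G^{i-1}M'$ for $1<i<d$, so we may assume that $i=1$. It also exhibits $G^1M$ as a quotient of $\Hom(-,M')|_\T$, which is finitely generated since $\T$ is contravariantly finite.

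A finitely generated submodule $F\subseteq G^1M$ is generated by a single element $\delta\in\EE(T_0,M)$ with $T_0\in\T$. If $M\infl N\defl T_0$ realises $\delta$, then $F$ is the cokernel of $\Hom(-,N)|_\T\to\T(-,T_0)$. Let $T_1\defl N$ be a deflation which is a right $\T$-approximation. Then $F\cong\coker\T(-,p)$ for the composite deflation $p\colon T_1\defl T_0$.

(c) Closure under finite sums is clear. The objects of $\defect\T$ are finitely presented, and their finitely generated submodules lie in $\defect\T$ by (a) and (b). Let $u\colon F\to F'$ be a morphism in $\defect\T$. Its image is finitely generated, hence in $\defect\T$, hence finitely presented. Its kernel is therefore finitely generated, and so lies in $\defect\T$. If $F'=\coker\T(-,p)$, and the image of $u$ is generated by the class of $f\colon T_2\to T_0$, then $\coker u=\coker\T(-,(f\ \,p))$. This lies in $\defect\T$ by \ref{E3}.

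(d) We have $\PR\subseteq\lp\T=\T$. If $p$ is a deflation in $\C$ between objects of $\T$, then $\coker\T(-,p)$ vanishes on $\PR$, and so equals $\coker\underline\T(-,p)$. Conversely, let $f\colon T_1\to T_0$ be any morphism in $\T$, and let $q\colon P\defl T_0$ be a deflation with $P\in\PR$. Then $\coker\underline\T(-,f)=\coker\T(-,(f\ \,q))$, which lies in $\defect\T$ by \ref{E3}.
\end{proof}

\begin{theorem}\label{t:serre}
The assignment
\[
\Ser\longmapsto\Z_\Ser=\{M\in\C:G^iM\in\Ser\text{ for }0<i<d\}
\]
is an isomorphism from the poset of Serre subcategories of $\defect\T$ to the poset of $d$-reducing subcategories of $\C$ containing $\T$. Its inverse sends $\Z$ to the essential image $G^1(\Z)$. For $d=2$, the target consists of all extension-closed subcategories containing $\T$.
\end{theorem}
\begin{proof}
Let $\Ser$ be a Serre subcategory. By Lemma~\ref{l:def}(b) and (c), $\Z_\Ser$ is an extension-closed subcategory, and it contains $\T$. For $M\in\Z_\Ser$, choose conflations
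\[
K\infl T\defl M,\qquad M\infl T'\defl L,
\]
with $T,T'\in\T$, $K\in\T^\wedge_{d-2}$ and $L\in\T^\vee_{d-2}$. By Lemma~\ref{l:shift}, $G^1K=0$ and $G^{d-1}L=0$. Moreover, $G^iK\cong G^{i-1}M$ for $1<i<d$, and $G^iL\cong G^{i+1}M$ for $0<i<d-1$. So $K,L\in\Z_\Ser$, and Lemma~\ref{l:fromT} gives \ref{R1}. Since $\T\subseteq\Z_\Ser$, we conclude that $\Z_\Ser$ is $d$-reducing. Lemma~\ref{l:def}(a) shows that $G^1(\Z_\Ser)=\Ser$, so the assignment is an embedding of posets.

Now let $\Z$ be $d$-reducing with $\T\subseteq\Z$. Let $\Ser$ consist of those $F\in\defect\T$ each of whose elements is killed by a $\Z$-deflation between objects of $\T$. Such deflations are closed under composition, so $\Ser$ is a Serre subcategory.

By Theorem~\ref{t:reduction}(a), every object of $\Z$ admits a $\Z$-deflation from an object of $\T$. It follows, for $M\in\C$ and $0<i<d$, that $G^iM\in\Ser$ if and only if $\EE^i(-,M)|_\Z$ is effaceable. Indeed, for the forward implication, first pull back a given element along a $\Z$-deflation from $\T$. For the reverse one, precompose a $\Z$-deflation killing a given element with a $\Z$-deflation from $\T$. Since $\C=\Z^\vee_{d-1}$, Lemma~\ref{l:recognise}(b) now gives $\Z=\Z_\Ser$.

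The last statement follows from Corollary~\ref{c:intersect}.
\end{proof}

For $\X\subseteq\T$, the category $\rp\X$ corresponds to the Serre subcategory of modules vanishing on $\X$. In finite rank there are no others. Here and below, $\KK$ is a field.

\begin{corollary}\label{c:finite}
Let $\C$ be $\KK$-linear and Krull--Schmidt with enough projectives. Suppose that $\underline\T$ is Hom-finite, with $n<\infty$ isomorphism classes of indecomposable objects. Then exactly $2^n$ $d$-reducing subcategories contain $\T$, namely the categories $\rp\X$ with $\PR\subseteq\X\subseteq\T$.

In particular, let $\C$ be a Krull--Schmidt stably $2$-Calabi--Yau Frobenius category with a cluster-tilting object $T$. Then every extension-closed subcategory containing $T$ is the reduction $\rp{(\add X)}$ at a direct summand $X$ of $T$.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:def}(d), $\defect\T$ is the module category of a finite-dimensional algebra with $n$ simple modules. A Serre subcategory is determined by the simples it contains. So it consists of the modules vanishing on a uniquely determined subcategory $\X$ with $\PR\subseteq\X\subseteq\T$. Now apply Theorem~\ref{t:serre}.
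\end{proof}

By \cite[Thm.~3.21]{FMP}, the subcategories in the second statement are therefore automatically Frobenius and functorially finite.

\section{Frobenius and Calabi--Yau properties}

We now determine how much of assertion (I) survives.

\begin{theorem}\label{t:frob}
Let $\Z\subseteq\C$ be $d$-reducing.
\begin{enumerate}
\item The category $\Z$ has enough projectives if and only if $\Z=\rp\X$ for a strongly contravariantly finite $d$-rigid subcategory $\X\subseteq\C$. In this case, $\X$ is the subcategory of projective objects of $\Z$.
\item The category $\Z$ is Frobenius if and only if $\Z=\rp\X=\lp\X$ for a strongly functorially finite $d$-rigid subcategory $\X\subseteq\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Z=\rp\X$ with $\X$ as in (a). We argue as in \cite[Prop.~3.16]{FMP}. The objects of $\X$ are projective in $\Z$. For $M\in\Z$, a deflation $X\defl M$ which is a right $\X$-approximation is a $\Z$-deflation, by Lemma~\ref{l:syzygy}(a). So $\Z$ has enough projectives. If $M$ is projective in $\Z$, then this deflation splits, and $M\in\X$.

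Conversely, suppose that $\Z$ has enough projectives, and let $\Q$ be the subcategory they form. Then $\EE^i_\Z(\Q,-)=0$ for $i>0$, so \ref{R1} gives $\Z\subseteq\rp\Q$. In particular, $\Q$ is $d$-rigid. If $M\in\rp\Q$, then $\EE^i(-,M)|_\Z$ is effaceable for $0<i<d$, since its elements are killed by $\Z$-deflations from objects of $\Q$. Thus $\Z=\rp\Q$ by Lemma~\ref{l:recognise}(b).

For any $M\in\C$, choose a conflation $K\infl Z\defl M$ with $Z\in\Z$ and $K\in\Z^\wedge_{d-2}$, and a $\Z$-conflation $K_0\infl Q\defl Z$ with $Q\in\Q$. By \ref{E1}, the cocone $N$ of $Q\defl M$ fits into a conflation $K_0\infl N\defl K$. We have $\EE(\Q,K_0)=0$, and $\EE(\Q,K)=0$ by Lemma~\ref{l:shift}. So $\EE(\Q,N)=0$, and $Q\defl M$ is a right $\Q$-approximation. This proves (a).

Part (b) follows from (a) and its dual.
\end{proof}

If $\C$ is Frobenius, its stable category $\underline\C$ is triangulated \cite[Cor.~7.4]{NP}, and $\EE^i(A,B)\cong\Hom_{\underline\C}(A,\Sigma^iB)$ naturally for $i>0$. A $\KK$-linear Frobenius category is \emph{stably $d$-Calabi--Yau} if $\underline\C$ is Hom-finite and has $\Sigma^d$ as a Serre functor. In this case $\rp\X=\lp\X$ for every $\X$. Write $\dual=\Hom_\KK(-,\KK)$.

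\begin{proposition}\label{p:cy}
Let $\C$ be Frobenius and stably $d$-Calabi--Yau, and let $\Z$ be $d$-reducing. Then there are natural isomorphisms $\EE^i_\Z(A,B)\cong\dual\EE^{d-i}_\Z(B,A)$ for $A,B\in\Z$ and $0<i<d$. If $\Z$ is Frobenius, then it is stably $d$-Calabi--Yau.
\end{proposition}
\begin{proof}
The isomorphisms hold in $\C$, and hence in $\Z$ by \ref{R1}. Suppose that $\Z$ is Frobenius, with suspension $\Sigma_\Z$ on $\underline\Z$. The case $i=1$ gives natural isomorphisms of finite-dimensional spaces
\[
\Hom_{\underline\Z}(A,\Sigma_\Z B)\cong\dual\Hom_{\underline\Z}(B,\Sigma_\Z^{d-1}A)\cong\dual\Hom_{\underline\Z}(\Sigma_\Z B,\Sigma_\Z^dA).
\]
Since $\Sigma_\Z$ is an autoequivalence, the result follows.
\end{proof}

If $\C$ is as in Proposition~\ref{p:cy} and $\X$ is $d$-rigid and functorially finite, then $\add(\X\cup\PR)$ is $d$-rigid and strongly functorially finite by \ref{E3}, and has the same perpendicular categories as $\X$. So Corollary~\ref{c:contra}, Theorem~\ref{t:frob} and Proposition~\ref{p:cy} recover (I) and (II) for all $d$.

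Theorem~\ref{t:frob} leaves open the possibility that $\rp\X$ is Frobenius with projective objects outside $\X$. Serre duality rules this out.

\begin{theorem}\label{t:necessary}
Let $\C$ be a $\KK$-linear Krull--Schmidt Frobenius category such that $\underline\C$ is Hom-finite and has a Serre functor. Let $\PR\subseteq\X\subseteq\T$ with $\T\in\ct(\C)$. Then the projective objects of $\rp\X$ are exactly the objects of $\X$. Consequently:
\begin{enumerate}
\item $\rp\X$ has enough projectives if and only if $\X$ is contravariantly finite;
\item $\rp\X$ is Frobenius if and only if $\X$ is functorially finite and $\rp\X=\lp\X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The category $\rp\X$ is $d$-reducing by Corollary~\ref{c:completable}, and the objects of $\X$ are projective in it. By \ref{R1}, any projective object of $\rp\X$ lies in $\lp\T=\T$. It therefore suffices to show that an indecomposable object $Y\in\T$ not in $\X$ is not projective in $\rp\X$.

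Since $Y\notin\PR$, the algebra $\End_{\underline\C}(Y)$ is a non-zero quotient of the local algebra $\End_\C(Y)$. Choose a non-zero linear form $t$ on $\End_{\underline\C}(Y)$ vanishing on its radical. Under Serre duality, $t$ corresponds to a non-zero element
\[
\xi\in\Hom_{\underline\C}(Y,\mathbb{S}Y)=\EE(Y,N),\qquad N=\Sigma^{-1}\mathbb{S}Y.
\]
For $f\colon X\to Y$ with $X\in\X$, the element $f^*\xi$ corresponds to the form $g\mapsto t(fg)$ on $\Hom_{\underline\C}(Y,X)$. As $Y$ is not a summand of $X$, every such composite $fg$ lies in the radical. Hence $f^*\xi=0$.

Thus the submodule $F\subseteq G^1N$ generated by $\xi$ vanishes on $\X$, but not on $Y$. By Lemma~\ref{l:def}(a) and (b), there is $M\in\C$ with $G^1M\cong F$ and $G^iM=0$ for $1<i<d$. Then $M\in\rp\X$ and $\EE(Y,M)\neq0$, as required.

Since $\PR\subseteq\X$, it follows from \ref{E3} that $\X$ is contravariantly (or covariantly) finite if and only if it is strongly so. Statements (a) and (b) now follow from Theorem~\ref{t:frob}.
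\end{proof}

\section{Examples}

\subsection{The cluster category of type \texorpdfstring{$A_\infty$}{A-infinity}}
Let $d=2$, and let $\D$ be the Krull--Schmidt $2$-Calabi--Yau triangulated category studied by Holm and J{\o}rgensen \cite{HJ}. Its indecomposable objects are the \emph{arcs} $(a,b)$, with $a,b\in\mathbb{Z}$ and $b-a\geq2$, and $\Sigma(a,b)=(a-1,b-1)$. Two arcs have a non-zero extension if and only if they cross.

The cluster-tilting subcategories correspond to the maximal sets of non-crossing arcs which either are locally finite or have a \emph{fountain} \cite[\S4]{HJ}. A fountain is an integer which is the left endpoint of infinitely many of the arcs and also the right endpoint of infinitely many. Let $\T$ be the cluster-tilting subcategory given by all arcs having $0$ as an endpoint.

\begin{example}\label{e:fountain}
Let $\X=\add\{(0,b):b\geq2\}\subseteq\T$. The crossing rule gives $\Hom((0,b),(-2,0))\neq0$ for all $b\geq 2$, whereas $\Hom((0,b),(0,b'))=0$ for $b>b'$. Hence $(-2,0)$ has no right $\X$-approximation, and the reduction theorems of \cite{IY,FMP} do not apply.

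The indecomposable objects of $\rp\X$ are those of $\X$ together with the arcs $(a,b)$ with $b\leq0$. By Theorem~\ref{t:necessary}, this category does not have enough projectives, so (I) fails. Nevertheless (II) holds, by Corollary~\ref{c:completable}. The cluster-tilting subcategories of $\rp\X$ are obtained by adjoining to $\X$ a maximal set of non-crossing arcs in $\mathbb{Z}_{\leq0}$, infinitely many of which end at $0$.
\end{example}

\begin{example}\label{e:sharp}
Let $\W$ be given by the arcs $(0,b)$ with $b\geq2$ and $(a,-1)$ with $a\leq-3$. These form a maximal non-crossing set, so $\rp\W=\W=\lp\W$. All conflations in $\W$ split, and so $\W$ is cluster-tilting in $\rp\W$. It is not cluster-tilting in $\D$, since its set of arcs is not locally finite and has no fountain. Thus the hypothesis on $\X$ in Theorem~\ref{t:1} cannot be weakened to rigidity, even in a $2$-Calabi--Yau category having cluster-tilting subcategories.
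\end{example}

\begin{example}\label{e:serre}
Let $\Ser\subseteq\defect\T$ be the Serre subcategory of modules which vanish on all but finitely many arcs of $\T$. Then $\Z_\Ser$ is given by the arcs $(a,b)$ with $b\leq0$ or $a\geq0$. It is $2$-reducing by Theorem~\ref{t:serre}, but it is not a perpendicular category. Indeed, $\Z_\Ser=\rp\Y$ would imply $\Y\subseteq\T$ by \eqref{eq:contain}. Each arc of $\T$ crosses an arc of $\Z_\Ser$, so $\Y=0$, contradicting $\Z_\Ser\neq\D$.
\end{example}

\subsection{Nakayama algebras}
Let $\C_m$ be the stable module category of the connected self-injective Nakayama algebra with radical square zero and $m\geq3$ simple modules. Its indecomposable objects are the simples $S_j$, for $j\in\mathbb{Z}/m$, which we number so that $\Sigma S_j=S_{j+1}$. Then $\EE^i(S_j,S_l)\neq0$ if and only if $j=l+i$, and every subcategory is extension-closed.

\begin{example}
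Take $m=3$ and $d=2$, so that there are no cluster-tilting subcategories. The subcategory $\X=\add S_0$ is rigid and functorially finite, with $\rp\X=\add(S_0\oplus S_1)$ and $\lp\X=\add(S_0\oplus S_2)$. In agreement with Corollary~\ref{c:contra}, $\rp\X$ has no cluster-tilting subcategory. However, $\rp\X\cap\lp\X=\X$ is cluster-tilting in itself. So Corollary~\ref{c:contra} does not extend to the two-sided perpendicular category.
\end{example}

\begin{example}
Take $m=d\geq3$. Then $\T=\add S_0$ is $d$-cluster-tilting in $\C_d$, and $\Z=\add(S_0\oplus S_1)$ is extension-closed and contains $\T$. The cone of any morphism from $S_1$ to an object of $\T$ has $S_2$ as a summand, so $\T\notin\ct(\Z)$. Hence \ref{R1} is not automatic for $d\geq3$, and the last statement of Theorem~\ref{t:serre} is special to $d=2$.
\end{example}

\end{document}
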